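\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,algorithm,algpseudocode}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ba}{\bm{a}}\newcommand{\bc}{\bm{c}}\newcommand{\bd}{\bm{d}}
\newcommand{\be}{\bm{e}}\newcommand{\bg}{\bm{g}}\newcommand{\bs}{\bm{s}}
\newcommand{\bt}{\bm{t}}\newcommand{\bu}{\bm{u}}\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}\newcommand{\bx}{\bm{x}}\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}\newcommand{\bxi}{\bm{\xi}}\newcommand{\bzero}{\bm{0}}
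\newcommand{\ginc}{\gamma_{\mathrm{inc}}}
\newcommand{\gdec}{\gamma_{\mathrm{dec}}}
\newcommand{\Lb}{\bar L}
\DeclareMathOperator{\inter}{int}

\begin{document}
\title{Optimal $\Lambda$-Positive Spanning Sets and\\ Direct Search over Arbitrary Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cost of a direct-search method is governed by the size and quality of its polling sets. For linear constraints, Roberts and Royer recently built polling sets that reach an $\epsilon$-stationary point in $\bigO(\kappa^2n^3\epsilon^{-2})$ evaluations. Their construction needs the nearly active constraints to be linearly independent, with condition number at most $\kappa$. The degenerate case was left open.

We first reduce their bound to $\bigO(\kappa^2n^2\epsilon^{-2})$, using $\Lambda$-positive spanning sets whose constant is optimal in both $n$ and $\kappa$. We then show that, from a degenerate vertex, every polling rule that learns only from successes and failures can require exponentially many evaluations. Our main result is that this obstruction disappears when the starting point is interior. On \emph{any} closed convex set with nonempty interior, the same algorithm with $2n$ suitable polling directions needs $\bigO(n^2\epsilon^{-2})$ evaluations, and the feasible set affects only lower-order terms. Given a bound on the gradient Lipschitz constant, a randomized version needs $\bigO(n\epsilon^{-2})$ evaluations in expectation.
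\end{abstract}

\section{Introduction}

Direct-search methods minimize a function without derivatives or models. They try a finite set of steps from the current point, and accept one that decreases the objective sufficiently. For a smooth unconstrained problem in $\R^n$, polling along the coordinate directions gives a gradient of norm at most $\epsilon$ within $\bigO(n^2\epsilon^{-2})$ evaluations~\cite{Vicente,DVZ}. With random directions, $\bigO(n\epsilon^{-2})$ evaluations suffice~\cite{GRVZ15}.

Under linear constraints, the classical approach polls generators of an approximate tangent cone~\cite{LT,KLT}, which are harder to obtain when the constraints are degenerate~\cite{ABDP}. The resulting complexity bounds depend on the number and the cosine measure of these generators~\cite{GRVZ19}. Roberts and Royer~\cite{RR} replaced the cosine measure with the notion of a $\Lambda$-positive spanning set ($\Lambda$-PSS), and proved that such sets with $p$ directions give $\bigO(p\Lambda^2\epsilon^{-2})$ evaluations. When the $q$ nearly active constraint normals form a matrix $A$ of full column rank, they achieve $p=2n$ and $\Lambda=q\kappa(A)+\sqrt{n-q}$, hence $\bigO(n^3\epsilon^{-2})$ evaluations with a constant that depends on the conditioning. They ask for a construction that handles dependent constraints.

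Less is known for general convex sets. Model-based methods have complexity guarantees in this setting~\cite{HR}, and a projection-based pattern search converges on smooth sets~\cite{JLM}. The closest complexity result known to us is due to Greenstein and Hallak~\cite{GH}. For a $C^2$ boundary with curvature bounds, they tilt a basis adapted to the boundary inwards, and obtain approximate directional stationarity after $\bigO(n^2\epsilon^{-2})$ exact line searches. For convex objectives over the hull of a given list of points, Li, Condat and Richt\'arik~\cite{LCR} analyze a method that polls one direction per listed point. Logarithmic barriers have also been used in derivative-free methods, as part of a merit function~\cite{BLL,BCLS}.

In this paper, we keep the algorithm of~\cite{RR} and change only its polling sets. We obtain three results.
\begin{enumerate}
\item For independent constraints, $2n$ directions achieve $\Lambda=4\sqrt q\,\kappa(A)+\sqrt{n-q}$ (Theorem~\ref{thm_upper}). The order $\kappa(A)\sqrt n$ is optimal for sets of $\bigO(n)$ directions (Theorem~\ref{thm_lower}).
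\item Every polyhedron admits a $\sqrt n$-PSS, but exponentially many directions may be needed. From a degenerate vertex, no polling rule driven by successes and failures has polynomial complexity (Theorem~\ref{thm_exp}).
\item From an interior starting point, on any closed convex set, $2n$ directions that depend only on the iterate and the stepsize give $\bigO(n^2\epsilon^{-2})$ evaluations (Theorem~\ref{thm_main}). The leading term is that of the unconstrained bound, up to a factor independent of the problem. No constraint qualification, condition number, curvature bound or gradient bound is involved. A randomized version saves a further factor of $n$ (Theorem~\ref{thm_random}).
\end{enumerate}
The third result uses a self-concordant barrier~\cite{NN,Nesterov}. Steps in the local norm of a barrier go back to Dikin~\cite{Dikin}. They appear in bandit optimization, where one samples along the axes of the Dikin ellipsoid~\cite{AHR}, and in $\bigO(\epsilon^{-2})$ gradient methods for nonconvex problems~\cite{HLY,DS}. The difficulty here is that every accepted step must decrease $f$ itself, so the barrier cannot be added to the objective. We control it through the shape and the order of the polling directions instead.

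Section~\ref{sec_background} recalls the algorithm and the results of~\cite{RR}. Section~\ref{sec_linear} treats linear constraints. Section~\ref{sec_barrier} constructs polling sets for general convex sets, and Section~\ref{sec_wcc} derives their complexity.

\paragraph{Notation}
We write $\|\cdot\|$ for the Euclidean and spectral norms, and $B(\bx,\alpha)$ for the closed ball. A matrix $A$ has pseudoinverse $A^\dagger$ and condition number $\kappa(A)=\|A\|\,\|A^\dagger\|$. Positive and negative parts $\bv^\pm$ are taken componentwise.

\section{Constrained problems and direct search}\label{sec_background}

We consider the problem $\min_{\bx\in\Omega}f(\bx)$ under the following standing assumption.

\begin{assumption}\label{ass_main}
The set $\Omega\subseteq\R^n$ is closed and convex with nonempty interior. The function $f$ has an $L$-Lipschitz gradient, and $\Delta:=f(\bx_0)-\inf_\Omega f$ is finite.
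\end{assumption}

In particular,
\begin{equation}\label{eq_taylor}
|f(\bx+\bd)-f(\bx)-\nabla f(\bx)^T\bd|\le\tfrac L2\|\bd\|^2 .
\end{equation}
As in~\cite{RR}, stationarity is measured by
\[
\pi(\bx):=\max\{\nabla f(\bx)^T(\bx-\by):\ \by\in\Omega\cap B(\bx,1)\}.
\]

\subsection{The algorithm}

Algorithm~\ref{alg} is \cite[Algorithm 2]{RR}. We say that a direction \emph{passes} if it is feasible and satisfies \eqref{eq_decrease}, and that it \emph{fails} otherwise. We let $K_\epsilon$ be the first index $k$ with $\pi(\bx_k)\le\epsilon$, and we put $\Lb:=L+\sigma$.

\begin{algorithm}[ht]
\caption{Direct search with sufficient decrease.}\label{alg}
\begin{algorithmic}[1]
\Statex \textbf{Inputs:} $\bx_0\in\Omega$, $0<\alpha_0\le\alpha_{\max}$, $\sigma>0$, $0<\gdec<1<\ginc$.
\For{$k=0,1,2,\ldots$}
\State Choose a finite set $\calD_k\subset\R^n$, and look for $\bd\in\calD_k$ with $\bx_k+\bd\in\Omega$ and
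\begin{equation}\label{eq_decrease}
f(\bx_k+\bd)<f(\bx_k)-\tfrac\sigma2\alpha_k^2 .
\end{equation}
\State If one is found (success), take $\bx_{k+1}=\bx_k+\bd$ and $\alpha_{k+1}=\min\{\ginc\alpha_k,\alpha_{\max}\}$.
\State If there is none (failure), take $\bx_{k+1}=\bx_k$ and $\alpha_{k+1}=\gdec\alpha_k$.
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Known guarantees}

\begin{definition}[\cite{RR}]
A set $\{\bd_1,\ldots,\bd_p\}\subset\Omega-\bx$ is a \emph{$\Lambda$-PSS} for $B(\bx,\alpha)\cap\Omega$ if every $\bv\in\Omega-\bx$ with $\|\bv\|\le\alpha$ is a nonnegative combination of the $\bd_i$ whose coefficients sum to at most $\Lambda$.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.7]{RR}}]\label{thm_RR}
If each $\calD_k$ is a $\Lambda$-PSS for $B(\bx_k,\alpha_k)\cap\Omega$ whose vectors have norm at most $\alpha_k$, then $K_\epsilon=\bigO\bigl(\Lambda^2\Lb^2\Delta/(\sigma\epsilon^2)\bigr)$ as $\epsilon\to0$.
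\end{theorem}

For $\Omega=\R^n$, the coordinate directions give $\Lambda=\sqrt n$. Our benchmark is therefore $n\Lb^2\Delta/(\sigma\epsilon^2)$ iterations with $2n$ evaluations each.

\section{Optimal $\bm\Lambda$-PSSs for linear constraints}\label{sec_linear}

In this section, $\Omega=\{\bx:\ba_i^T\bx\le b_i,\ i=1,\ldots,m\}$. A constraint is \emph{nearly active} for $(\bx,\alpha)$ if its boundary is within distance $\alpha$ of $\bx$.

\subsection{Independent constraints}

Suppose that the nearly active constraints are numbered $1,\ldots,q$, and that $A=[\ba_1\cdots\ba_q]$ has rank $q$. Let $s_i=b_i-\ba_i^T\bx\ge0$ be their slacks. Put $W=-(A^\dagger)^T$, so that $A^TW=-I$, and put $\delta=\alpha/\|A^\dagger\|$. If $\|\bc\|\le\delta$ and $\bc\ge-\bs$, then $\|W\bc\|\le\alpha$ and $\bx+W\bc\in\Omega$.

The construction in~\cite{RR} approaches the constraints one at a time. We approach them in two groups,
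\[
J=\{i\le q:s_i<\delta/\sqrt q\}\qquad\text{and}\qquad J'=\{1,\ldots,q\}\setminus J .
\]
A subscript $J$ or $J'$ on a vector of $\R^q$ means that its other entries are set to zero. Let $k=|J'|$, and let $\bm h_1,\ldots,\bm h_k$ be an orthonormal basis of the vectors supported on $J'$, with entries of magnitude at most $\sqrt{2/k}$. The Hartley matrix $k^{-1/2}(\cos\frac{2\pi ij}k+\sin\frac{2\pi ij}k)_{i,j}$ provides one. Finally, let $\bu_{q+1},\ldots,\bu_n$ be an orthonormal basis of $\ker A^T$. Our polling set is
\begin{equation}\label{eq_pss}
\calD=\{\delta W\be_i\}_{i\in J}\ \cup\ \{-W\bs_J\}\ \cup\ \Bigl\{\pm\delta\sqrt{\tfrac k{2q}}\,W\bm h_j\Bigr\}_{j\le k}\ \cup\ \{\pm\alpha\bu_j\}_{j>q},
\end{equation}
where $-W\bs_J$ is omitted if $J$ is empty.

\begin{theorem}\label{thm_upper}
The set \eqref{eq_pss} has at most $2n$ vectors, each of norm at most $\alpha$. It is a $\Lambda$-PSS for $B(\bx,\alpha)\cap\Omega$ with
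\[
\Lambda=4\sqrt q\,\kappa(A)+\sqrt{n-q},
\]
where the first term is absent if $q=0$.
\end{theorem}
\begin{proof}
The case $q=0$ is immediate, so let $q\ge1$. There are $2n$ vectors if $J=\emptyset$, and at most $2n-|J|+1$ otherwise. Each vector in the first three groups is $W\bc$ with $\|\bc\|\le\delta$ and $\bc\ge-\bs$. For the second group this uses $\|\bs_J\|\le\delta$. For the third, it uses that the entries of $\bc$ on $J'$ have magnitude at most $\delta/\sqrt q\le s_i$. The last group does not change the slacks $s_i$. Thus all directions are feasible and have norm at most $\alpha$.

Let $\bx+\bv\in\Omega$ with $\|\bv\|\le\alpha$. Then $\bv=W\bc+\bv'$, where $\bc=-A^T\bv$ and $\bv'$ is the projection of $\bv$ onto $\ker A^T$. We have $\bc\ge-\bs$ and $\|\bc\|\le\kappa(A)\delta$. The vector $\bv'$ is represented by the last group with coefficient sum at most $\sqrt{n-q}$. The vector $W\bc_{J'}$ is represented by the third group with coefficient sum at most $\sqrt{2q}\,\|\bc_{J'}\|/\delta$. Finally,
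\[
W\bc_J=-W\bs_J+\sum_{i\in J}\frac{c_i+s_i}{\delta}\,\delta W\be_i
\]
has nonnegative coefficients, with sum at most $1+\sqrt q+\sqrt q\,\|\bc_J\|/\delta$. By the Cauchy--Schwarz inequality, the total is at most $1+\sqrt q+\sqrt{3q}\,\kappa(A)+\sqrt{n-q}\le\Lambda$.
\end{proof}

Combining this with Theorem~\ref{thm_RR} removes a factor of $n$ from the bound of~\cite{RR}, under the same hypotheses.

\begin{corollary}
Suppose that at every iteration the nearly active normals are independent, with $\kappa(A)\le\kappa$. From any $\bx_0\in\Omega$, Algorithm~\ref{alg} with the sets \eqref{eq_pss} needs $\bigO(\kappa^2n\epsilon^{-2})$ iterations and $\bigO(\kappa^2n^2\epsilon^{-2})$ evaluations to reach $\pi(\bx_k)\le\epsilon$.
\end{corollary}

\subsection{A matching lower bound}

We use two classical facts, in which $c_0$ and $C_0$ are absolute positive constants.
\begin{itemize}
\item For every $k$, there is a subspace $E\subseteq\R^k$ of dimension $\lceil k/2\rceil$ on which $\|\by\|_1\ge c_0\sqrt k\,\|\by\|$ \cite{Kashin}.
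\item For any $p\ge d$ vectors $\by_j$ in a Euclidean space of dimension $d$, some unit vector $\bxi$ satisfies $|\bxi^T\by_j|\le C_0\sqrt{\log(1+p/d)/d}\;\|\by_j\|$ for all $j$ \cite{BF,CP,Gluskin}.
\end{itemize}

\begin{theorem}\label{thm_lower}
There is an absolute constant $c>0$ with the following property. For all $n\ge4$ and $\kappa\ge1$, there is $A\in\R^{n\times n}$ with $\kappa(A)=\kappa$ such that, for $\Omega=\{\bx:A^T\bx\le\bzero\}$, every $\Lambda$-PSS for $B(\bzero,\alpha)\cap\Omega$ with $p$ vectors of norm at most $d_{\max}\alpha$ satisfies
\[
\log(1+p/n)>cn\qquad\text{or}\qquad d_{\max}\Lambda\ge c\,\kappa\sqrt{\frac n{\log(1+p/n)}} .
\]
\end{theorem}
\begin{proof}
Let $k=\lfloor n/2\rfloor$, let $E\subset\R^k$ be as above, and let $P$ be the orthogonal projector onto $E^\perp$. Split $\bc\in\R^n$ into two blocks of length $k$, followed by one more entry if $n$ is odd. Let $U\bc\in\R^k$ be the first block minus the second. Let $\Pi$ be the orthogonal projector onto $\{(\by,-\by,0):\by\in E^\perp\}$, so that $\|\Pi\bc\|=\|PU\bc\|/\sqrt2$. Put
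\[
W=\Pi+\kappa^{-1}(I-\Pi),\qquad A=-W^{-1}.
\]
Then $\kappa(A)=\kappa$ and $\Omega=\{W\bc:\bc\ge\bzero\}$.

Write the polling directions as $W\bc_j$ with $\bc_j\ge\bzero$, and note that $p\ge n$. Since $\Pi W=\Pi$, we have $\|PU\bc_j\|\le\sqrt2d_{\max}\alpha$. Hence $\by_j=(I-P)U\bc_j\in E$ satisfies
\[
c_0\|\by_j\|\le\frac{\|U\bc_j\|_1+\|PU\bc_j\|_1}{\sqrt k}\le\frac{\bm1^T\bc_j}{\sqrt k}+\sqrt2d_{\max}\alpha .
\]
As $\dim E\ge n/5$, there is a unit vector $\bxi\in E$ with $|\bxi^T\by_j|\le\tau\|\by_j\|$ for all $j$, where $\tau=5C_0\sqrt{\log(1+p/n)/n}$. If $\log(1+p/n)\le cn$ with $c$ small enough, then $\tau\le c_0/2$. The linear function $\psi(\bc)=\bxi^TU\bc-\bm1^T\bc/(2\sqrt k)$ then satisfies
\[
\psi(\bc_j)\le\tau\|\by_j\|-\frac{\bm1^T\bc_j}{2\sqrt k}\le\frac{\sqrt2\,\tau d_{\max}\alpha}{c_0}\qquad\text{for all }j.
\]
Now take $\bc=\kappa\alpha(\bxi^+,\bxi^-,0)$. Since $\Pi\bc=\bzero$, the feasible vector $W\bc$ has norm $\alpha$. Thus $\bc$ is a nonnegative combination of the $\bc_j$ with coefficient sum at most $\Lambda$. But $\psi(\bc)\ge\kappa\alpha/2$, so $d_{\max}\Lambda\ge c_0\kappa/(2\sqrt2\,\tau)$.
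\end{proof}

For $d_{\max}=1$, Theorem~\ref{thm_lower} gives $p\Lambda^2\ge c^2\kappa^2n^2$ unless $p$ is exponential in $n$. Among sets of subexponential size, \eqref{eq_pss} is therefore optimal up to a constant for the product $p\Lambda^2$. This is the analogue of the optimality criterion used in~\cite{DVZ}.

\subsection{Dependent constraints}

A $\Lambda$-PSS with a uniform constant always exists.

\begin{proposition}
For any polyhedron $\Omega$, any $\bx\in\Omega$ and any $\alpha>0$, the vertices of $(\Omega-\bx)\cap[-\alpha,\alpha]^n$, divided by $\sqrt n$, have norm at most $\alpha$ and form a $\sqrt n$-PSS for $B(\bx,\alpha)\cap\Omega$.
\end{proposition}
\begin{proof}
The scaled vertices are feasible by convexity. Every $\bv\in\Omega-\bx$ with $\|\bv\|\le\alpha$ is a convex combination of the unscaled ones.
\end{proof}

This set may be exponentially large, and the next result shows that no better construction avoids the problem. Call a polling rule \emph{oblivious} if its (possibly random) trial points depend on $f$ only through which earlier trial points passed or failed. The rules of~\cite{GRVZ19,RR} and of this paper are oblivious. Methods that build models from function values are not.

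\begin{theorem}\label{thm_exp}
Let $n\ge2$, $\Omega=\{(\by,t)\in\R^{n-1}\times\R:\|\by\|_\infty\le t\le n^{-1/2}\}$ and $\bx_0=\bzero$.
\begin{enumerate}[label=(\alph*)]
\item For any $\Lambda$ and $\alpha$, a $\Lambda$-PSS for $B(\bx_0,\alpha)\cap\Omega$ has at least $2^{n-1}$ vectors.
\item For every oblivious rule, there is a linear $f$ with $\Delta\le\frac12$ and $\pi(\bx_0)\ge\frac14$ such that, with probability at least $\frac12$, the first $\lfloor\frac12e^{(n-1)/8}\rfloor$ feasible trial points of Algorithm~\ref{alg} all fail.
\end{enumerate}
\end{theorem}
\begin{proof}
The cone generated by $\Omega$ has the extreme rays $(\bxi,1)$, $\bxi\in\{\pm1\}^{n-1}$. A $\Lambda$-PSS must contain a vector on each of them, which gives (a).

For (b), draw $\bxi$ uniformly and let $f(\by,t)=n^{-1/2}(\frac{n-1}2t-\bxi^T\by)$. Its minimum over $\Omega$ is $-\frac{n-1}{2n}$, attained at the unit vector $n^{-1/2}(\bxi,1)$. This gives the bounds on $\Delta$ and $\pi(\bx_0)$. A trial point can pass only if $\bxi^T\by>\frac{n-1}2t$. For a fixed point of $\Omega$, this has probability at most $e^{-(n-1)/8}$ by Hoeffding's inequality. Fix the random choices of the rule. Until a point passes, the trial points follow a sequence that does not depend on $\bxi$. A union bound over this sequence, followed by averaging to select one $\bxi$, gives (b).
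\end{proof}

\section{Polling sets for general convex constraints}\label{sec_barrier}

Theorem~\ref{thm_exp} relies on starting at a vertex. We now take any $\Omega$ as in Assumption~\ref{ass_main}, and design polling sets that keep the iterates in its interior.

\subsection{Self-concordant barriers}

Let $\phi$ be a $\nu$-self-concordant barrier for $\Omega$, with $\nu\ge1$. This means that $\phi$ is convex and $C^3$ on $\inter\Omega$, tends to infinity at the boundary, and satisfies
\[
|D^3\phi(\bx)[\bv,\bv,\bv]|\le2\|\bv\|_{\bx}^3,\qquad|\nabla\phi(\bx)^T\bv|\le\sqrt\nu\,\|\bv\|_{\bx},\qquad\text{where }\|\bv\|_{\bx}^2:=\bv^T\nabla^2\phi(\bx)\bv .
\]
For a polyhedron, $-\sum_i\log(b_i-\ba_i^T\bx)$ is such a barrier with $\nu=m$, however degenerate the constraints are. Every $\Omega$ has one with $\nu=n$~\cite{LY}. If $\Omega$ contains lines, then $\phi$ is constant along them and $\|\cdot\|_{\bx}$ is a seminorm, which causes no difficulty.

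The following facts are standard~\cite[Sections 4.1--4.2]{Nesterov}. The function $e^{-\phi/\nu}$ is concave. For $\bx\in\inter\Omega$, the condition $\|\bd\|_{\bx}<1$ implies $\bx+\bd\in\inter\Omega$. Moreover, writing $t=\|\bd\|_{\bx}$,
\begin{align}
\nabla\phi(\bx)^T(\by-\bx)&\le\nu&&\text{if }\by\in\Omega,\label{eq_b1}\\
(\nabla\phi(\bx+\bd)-\nabla\phi(\bx))^T\bd&\ge t^2/(1+t)&&\text{if }\bx+\bd\in\inter\Omega,\label{eq_b2}\\
\phi(\bx+\bd)-\phi(\bx)-\nabla\phi(\bx)^T\bd&\le t^2&&\text{if }t\le\tfrac12,\label{eq_b3}\\
|(\nabla\phi(\bx+\bd)-\nabla\phi(\bx))^T\bv|&\le\|\bv\|_{\bx}\,t/(1-t)&&\text{if }t<1.\label{eq_b4}
\end{align}
The last inequality follows by integrating $\nabla^2\phi(\bx+\tau\bd)\preceq(1-\tau t)^{-2}\nabla^2\phi(\bx)$ over $\tau\in[0,1]$.

We measure how much deeper a point $\by\in\Omega$ lies than $\bx$ by
\[
\Gamma_{\bx}(\by):=4\nu-\nabla\phi(\bx)^T(\by-\bx).
\]

\begin{lemma}\label{lem_gamma}
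For $\bx\in\inter\Omega$ and $\by\in\Omega$, we have $\Gamma_{\bx}(\by)\ge\max\{3\nu,\|\by-\bx\|_{\bx}\}$. If $B(\bx,r)\subseteq\Omega$, then $\|\nabla\phi(\bx)\|\le\nu/r$, and $\phi(\bx)-\phi(\by)\le\nu\log(1+\|\by-\bx\|/r)$ for all $\by\in\inter\Omega$.
\end{lemma}
\begin{proof}
The bounds $\Gamma_{\bx}(\by)\ge3\nu$ and $\|\nabla\phi(\bx)\|\le\nu/r$ follow from \eqref{eq_b1}. Let $\bv=\by-\bx$ and $t=\|\bv\|_{\bx}$. Using \eqref{eq_b1} at $\bx+\bv/2$, and then \eqref{eq_b2} with $\bd=\bv/2$,
\[
2\nu\ge\nabla\phi(\bx+\bv/2)^T\bv\ge\nabla\phi(\bx)^T\bv+\frac{t^2}{2+t}\ge\nabla\phi(\bx)^T\bv+t-2 .
\]
Hence $t\le\Gamma_{\bx}(\by)$. For the last claim, let $\bv\ne\bzero$ and $0<r'<r$. Then $\bx$ is a convex combination of $\bx-r'\bv/\|\bv\|$ and $\by$, with weight $r'/(r'+\|\bv\|)$ on $\by$. Apply the concavity and positivity of $e^{-\phi/\nu}$, and let $r'\to r$.
\end{proof}

\subsection{Construction}

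We fix the constants
\begin{equation}\label{eq_constants}
\lambda=4\sqrt n,\qquad\rho=\sqrt{\ginc},\qquad\eta=\frac1\lambda\min\Bigl\{\frac1{576},\,1-\frac1\rho\Bigr\},\qquad\theta=16\eta^2 .
\end{equation}
Thus $\theta$ is of order $1/n$, and we have $\theta\le\eta$ and $1-4\eta\ge1/\rho$. Given $\bx\in\inter\Omega$ and $\alpha>0$, the polling set is built in three steps.

\begin{enumerate}
\item \emph{Inward shift.} Let
\[
\omega=\max\{|\nabla\phi(\bx)^T(\by-\bx)|:\ \by\in\Omega\cap B(\bx,1)\}.
\]
For a maximizer $\by$, let $\bw=\pm(\by-\bx)$, with the sign chosen so that $\nabla\phi(\bx)^T\bw=-\omega$. If $\omega=0$, that is $\nabla\phi(\bx)=\bzero$, take $\bw=\bzero$. Set
\[
\beta=\min\Bigl\{\alpha,\frac\theta{4\nu+\omega}\Bigr\},\qquad\bz=\beta\bw .
\]
\item \emph{Tangential steps.} Let $T=\{\bt:\nabla\phi(\bx)^T\bt=0\}$. Let $\{\bu_j\}$ be an orthonormal basis of $T$ that diagonalizes the quadratic form $\|\cdot\|_{\bx}^2$ on $T$, and put $\ell_j=\min\{\alpha,\eta/\|\bu_j\|_{\bx}\}$, with $\eta/0=\infty$. The \emph{deterministic} rule takes $\mathcal T=\{\ell_j\bu_j\}_j$. The \emph{randomized} rule takes for $\mathcal T$ a set of $p_0$ independent copies of
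\[
(\dim T)^{-1/2}\sum_j\xi_j\ell_j\bu_j,
\]
where the $\xi_j$ are independent uniform signs. In both cases, $\mathcal T$ is empty if $T=\{\bzero\}$.
\item \emph{Polling order.} First poll the \emph{inward} directions, namely $\bz$ and $\bz\pm\bt$ for $\bt\in\mathcal T$. Poll the \emph{outward} direction $-\bz$ only if all of them fail.
\end{enumerate}

We denote the resulting set by $\calD(\bx,\alpha)$. A zero direction fails without an evaluation, so the deterministic rule costs at most $2n$ evaluations per iteration, and the randomized rule at most $2p_0+2$. The construction uses neither $L$, nor $\epsilon$, nor any value of $f$. For a polyhedron with the logarithmic barrier, it requires two second-order cone programs and one eigendecomposition. For $\Omega=\R^n$ and $\phi=0$, the deterministic rule is coordinate search.

The inward directions follow the level set of $\phi$ while drifting away from the boundary. The next lemma makes this precise. We call $\by\in\Omega\cap B(\bx,1)$ \emph{deep} for $(\bx,\alpha)$ if
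\begin{equation}\label{eq_deep}
\Gamma_{\bx}(\by)\ge\max\{8\nu,\ 24\lambda\theta/\alpha\}.
\end{equation}

\begin{lemma}\label{lem_step}
Let $\bd\in\calD(\bx,\alpha)$ and $\bx'=\bx+\bd$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\|\bd\|\le2\alpha$, $\bx'\in\inter\Omega$ and $\phi(\bx')\le\phi(\bx)+2\theta$;
\item $\Gamma_{\bx}(\by)\le\rho\,\Gamma_{\bx'}(\by)$ for all $\by\in\Omega$;
\item if $B(\bx,r)\subseteq\Omega$, then $B(\bx',r/\rho)\subseteq\Omega$;
\item if $\bd$ is inward and some point is deep for $(\bx,\alpha)$, then $\phi(\bx')\le\phi(\bx)-\theta/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\|\bw\|\le1$, and $\|\bw\|_{\bx}\le4\nu+\omega$ by Lemma~\ref{lem_gamma}. So $\|\bz\|\le\beta\le\alpha$ and $\|\bz\|_{\bx}\le\theta$. Every $\bt\in\mathcal T$ has $\|\bt\|\le\alpha$ and $\|\bt\|_{\bx}\le\eta$. Therefore
\[
\|\bd\|\le2\alpha,\qquad\|\bd\|_{\bx}\le2\eta,\qquad|\nabla\phi(\bx)^T\bd|=\beta\omega\le\theta .
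\]
Since $(2\eta)^2=\theta/4$, part (a) follows from \eqref{eq_b3}.

For (b), convexity gives $\nabla\phi(\bx')^T\bd\ge\nabla\phi(\bx)^T\bd\ge-\theta$. With \eqref{eq_b4} and Lemma~\ref{lem_gamma},
\[
\Gamma_{\bx'}(\by)\ge\Gamma_{\bx}(\by)-3\eta\|\by-\bx\|_{\bx}-\theta\ge(1-4\eta)\Gamma_{\bx}(\by).
\]

For (c), note that $\bx+\bd/(2\eta)\in\Omega$, as $\Omega$ is closed. By convexity, $\bx'+(1-2\eta)(\by-\bx)\in\Omega$ for every $\by\in\Omega$.

For (d), a deep point $\by$ gives $4\nu+\omega\ge\Gamma_{\bx}(\by)\ge\max\{8\nu,\theta/\alpha\}$. Hence $\beta=\theta/(4\nu+\omega)$ and $\beta\omega\ge\theta/2$. By \eqref{eq_b3}, $\phi(\bx')-\phi(\bx)\le-\theta/2+\theta/4$.
\end{proof}

\subsection{Quality of the tangential steps}

Consider an iteration at $(\bx,\alpha)$, and write
\[
\bg=\nabla f(\bx),\qquad M=\bg^T\bz+L\|\bz\|^2+\sigma\alpha^2 .
\]
The quantity $M$ accounts for the cost of the inward shift. By \eqref{eq_taylor},
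\begin{equation}\label{eq_M}
\bz\text{ fails}\quad\Longrightarrow\quad M\ge\tfrac\sigma2\alpha^2 .
\end{equation}

\begin{definition}
The iteration is \emph{accurate} if some inward direction passes, or if
\begin{equation}\label{eq_accurate}
|\bg^T\bt|\le\lambda\Bigl[\Bigl(\frac M\alpha+L\alpha\Bigr)\|\bt\|+\frac M\eta\|\bt\|_{\bx}\Bigr]\qquad\text{for all }\bt\in T .
\end{equation}
\end{definition}

\begin{lemma}\label{lem_accurate}
With the deterministic rule, every iteration is accurate. With the randomized rule and $\sigma\ge L$, each iteration is inaccurate with probability at most $(13/16)^{p_0}$, conditionally on the past.
\end{lemma}
\begin{proof}
We may assume $T\ne\{\bzero\}$. Suppose that all inward directions fail. For $\bt\in\mathcal T$, the bounds \eqref{eq_taylor} and $\frac12\|\bz\pm\bt\|^2\le\|\bz\|^2+\|\bt\|^2$ give
\begin{equation}\label{eq_fail}
|\bg^T\bt|\le M-\tfrac\sigma2\alpha^2+L\|\bt\|^2 .
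\end{equation}
With the deterministic rule, it follows that
\[
|\bg^T\bu_j|\le\frac M{\ell_j}+L\ell_j\le\frac M\alpha+L\alpha+\frac M\eta\|\bu_j\|_{\bx}.
\]
For any $\bt=\sum_jt_j\bu_j\in T$, we have $\sum_j|t_j|\le\sqrt n\|\bt\|$ and $\sum_j|t_j|\,\|\bu_j\|_{\bx}\le\sqrt n\|\bt\|_{\bx}$. This proves \eqref{eq_accurate}.

With the randomized rule, \eqref{eq_fail}, \eqref{eq_M} and $\sigma\ge L$ give $|\bg^T\bt|\le2M$ for all $\bt\in\mathcal T$. Let $\bc$ have entries $c_j=\ell_j\bg^T\bu_j$. The variable $X=(\sum_j\xi_jc_j)^2$ has mean $\|\bc\|^2$ and second moment at most $3\|\bc\|^4$. By the Paley--Zygmund inequality, each sample satisfies $|\bg^T\bt|\ge\|\bc\|/(2\sqrt n)$ with probability at least $3/16$. If some sample does so and all inward directions fail, then $\|\bc\|\le\lambda M$. For any $\bt=\sum_jt_j\bu_j\in T$, we then have
\[
|\bg^T\bt|\le\|\bc\|\Bigl(\sum_jt_j^2/\ell_j^2\Bigr)^{1/2}\le\lambda M\bigl(\|\bt\|/\alpha+\|\bt\|_{\bx}/\eta\bigr),
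\]
which implies \eqref{eq_accurate}.
\end{proof}

\section{Complexity over general convex sets}\label{sec_wcc}

We now run Algorithm~\ref{alg} with $\calD_k=\calD(\bx_k,\alpha_k)$, under the following assumption.

\begin{assumption}\label{ass_interior}
The starting point satisfies $B(\bx_0,r)\subseteq\Omega$ for some $r\in(0,1]$.
\end{assumption}

Near the boundary, an iteration may fail at a tiny stepsize even though $\pi(\bx_k)$ is large. The usual lower bound on $\alpha_k$ is therefore unavailable. We show instead that successes with a large stepsize decrease $f$ substantially, while successes with a small stepsize decrease $\phi$.

\subsection{What a failed poll certifies}

Let $\zeta=\max\{72\lambda/\gdec,\ 4/(\rho-1)\}$. For $\bx\in\inter\Omega$ and $a>0$, let $\calP(\bx,a)$ be the statement
\[
\nabla f(\bx)^T(\bx-\by)\le\Lb\Bigl(\zeta a+\frac{3a^2}\theta\Gamma_{\bx}(\by)\Bigr)(1+\|\by-\bx\|)\qquad\text{for all }\by\in\Omega .
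\]
For small $a$, it says that substantial descent is possible only towards points much deeper than $\bx$.

\begin{lemma}\label{lem_certificate}
Consider an accurate iteration at $(\bx,\alpha)$ in which all inward directions fail.
\begin{enumerate}[label=(\alph*)]
\item If the outward direction fails, then $\calP(\bx,\alpha)$ holds.
\item If the outward direction passes, then $\nabla f(\bx)^T(\bx-\by)\le3\lambda L\alpha$ for every $\by$ that is deep for $(\bx,\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\by\in\Omega\cap B(\bx,1)$, and put $\bv=\by-\bx$, $h=-\nabla\phi(\bx)^T\bv$ and $\Gamma=\Gamma_{\bx}(\by)=4\nu+h$. Then $|h|\le\omega$ and $h\ge-\nu$. We read $h/\omega$ as zero if $\omega=0$. The vector $\bt=\bv-(h/\omega)\bw$ lies in $T$. It satisfies $\|\bt\|\le2$ and, by Lemma~\ref{lem_gamma},
\[
\|\bt\|_{\bx}\le4\nu+h+\frac{|h|}\omega(4\nu+\omega)\le8\nu+2h^+\le3\Gamma .
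\]
By \eqref{eq_constants}, $3\lambda/\eta=48\lambda\eta/\theta\le1/(12\theta)$. Since $M>0$ by \eqref{eq_M}, the bound \eqref{eq_accurate} yields
\begin{equation}\label{eq_key}
-\bg^T\bv\le2\lambda L\alpha+M\Bigl(\frac{2\lambda}\alpha+\frac\Gamma{12\theta}\Bigr)-\frac h{\beta\omega}\,\bg^T\bz .
\end{equation}

(a) Both $\bz$ and $-\bz$ fail, so \eqref{eq_taylor} gives $|\bg^T\bz|\le\frac12\Lb\alpha^2$, and hence $M\le\frac32\Lb\alpha^2$. By the definition of $\beta$,
\[
\frac{|h|}{\beta\omega}\le\frac1\alpha+\frac{4\nu+|h|}\theta\le\frac1\alpha+\frac{2\Gamma}\theta .
\]
Substituting into \eqref{eq_key}, we find
\[
-\bg^T\bv\le\Lb\bigl(6\lambda\alpha+2\alpha^2\Gamma/\theta\bigr).
\]
This proves the required inequality when $\|\by-\bx\|\le1$. If $\|\by-\bx\|>1$, apply it to $\by'=\bx+(\by-\bx)/\|\by-\bx\|$ and multiply by $\|\by-\bx\|$. Since $\Gamma_{\bx}(\by')$ lies between $4\nu$ and $\Gamma_{\bx}(\by)\ge3\nu$, it is at most $\frac43\Gamma_{\bx}(\by)$, and the claim follows.

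(b) Since $-\bz$ passes, \eqref{eq_taylor} gives $\bg^T\bz+L\|\bz\|^2>\frac\sigma2\alpha^2$. Hence $\bg^T\bz+L\|\bz\|^2\ge M/3$, and so $\bg^T\bz\ge M/3-L\beta^2$. By \eqref{eq_deep}, we have $h\ge\Gamma/2$ and $2\lambda/\alpha\le\Gamma/(12\theta)$. Using also $\beta\omega\le\theta$ and $h\le\omega$ in \eqref{eq_key},
\[
-\bg^T\bv\le2\lambda L\alpha+\frac{M\Gamma}{6\theta}-\frac{M\Gamma}{6\theta}+L\beta\le3\lambda L\alpha .\qedhere
\]
\end{proof}

Part (b) explains the polling order. If a deep point offers substantial descent, the outward direction cannot be accepted at an accurate iteration. Next we show that $\calP$ survives successful steps, with a parameter that grows more slowly than the stepsize.

\begin{lemma}\label{lem_propagate}
Suppose that $\calP(\bx,a)$ holds and $\alpha\le a\le\min\{1,(\rho-1)/4\}$. If $\bd\in\calD(\bx,\alpha)$ passes, then $\calP(\bx+\bd,\rho a)$ holds.
\end{lemma}
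\begin{proof}
Let $\bx'=\bx+\bd$ and $\by\in\Omega$. Since $f(\bx')\le f(\bx)$ and $\|\bd\|\le2a$, the bound \eqref{eq_taylor} gives $\nabla f(\bx)^T\bd\le2La^2\le2La$. Thus
\begin{align*}
\nabla f(\bx')^T(\bx'-\by)&=\nabla f(\bx)^T(\bx-\by)+\nabla f(\bx)^T\bd+(\nabla f(\bx')-\nabla f(\bx))^T(\bx'-\by)\\
&\le\nabla f(\bx)^T(\bx-\by)+2La(1+\|\by-\bx'\|).
\end{align*}
Moreover, $1+\|\by-\bx\|\le(1+2a)(1+\|\by-\bx'\|)$ and $1+2a\le(1+\rho)/2\le\rho$. By $\calP(\bx,a)$ and Lemma~\ref{lem_step}(b),
\[
\nabla f(\bx')^T(\bx'-\by)\le\Lb\Bigl(\frac{1+\rho}2\zeta a+2a+\frac{3\rho^2a^2}\theta\Gamma_{\bx'}(\by)\Bigr)(1+\|\by-\bx'\|).
\]
Finally, $\frac{1+\rho}2\zeta+2\le\rho\zeta$, because $\zeta\ge4/(\rho-1)$.
\end{proof}

Given $\epsilon>0$, we define the threshold between small and large stepsizes by
\begin{equation}\label{eq_astar}
\alpha_*=\min\Bigl\{\frac{\alpha_0}{\ginc},\ 1,\ \frac{\rho-1}4,\ \frac\epsilon{4\zeta\Lb},\ \sqrt{\frac{\theta\epsilon}{96\nu\Lb}}\Bigr\}.
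\end{equation}

\begin{lemma}\label{lem_deep}
Suppose that $\pi(\bx)>\epsilon$ and that $\calP(\bx,a)$ holds for some $a\le\alpha_*$. If $\by$ attains the maximum defining $\pi(\bx)$, then $a^2\Gamma_{\bx}(\by)>8\nu\alpha_*^2$, and $\by$ is deep for $(\bx,\gdec a)$.
\end{lemma}
\begin{proof}
Write $\Gamma=\Gamma_{\bx}(\by)$. We have $\epsilon<2\Lb\zeta a+6\Lb a^2\Gamma/\theta$ and $2\Lb\zeta a\le\epsilon/2$. Therefore
\[
a^2\Gamma>\frac{\theta\epsilon}{12\Lb}\ge8\nu\alpha_*^2 .
\]
It follows that $\Gamma>8\nu$, and that $\gdec a\Gamma>\gdec\theta\epsilon/(12\Lb\alpha_*)\ge\gdec\theta\zeta/3\ge24\lambda\theta$.
\end{proof}

\subsection{Counting iterations}

Our bounds are expressed through
\begin{gather*}
\bar\alpha=\min\Bigl\{\alpha_0,\ 1,\ \frac\epsilon{\sqrt n\,\Lb},\ \sqrt{\frac\epsilon{n\nu\Lb}}\Bigr\},\\
\mathcal B_\epsilon=\frac\Delta{\sigma\bar\alpha^2}+\log\frac{\alpha_0}{\bar\alpha}+n\nu\log\frac{2n\nu(1+\alpha_{\max})}r .
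\end{gather*}
From now on, $C$, $C'$, $C''$ denote positive constants that depend only on $\gdec$ and $\ginc$. Note that $\bar\alpha$ and $\alpha_*$ agree up to such a constant. As in the analysis of probabilistic descent~\cite{GRVZ15}, we first prove a bound that holds for every run.

\begin{proposition}\label{prop_count}
Let Assumptions~\ref{ass_main} and~\ref{ass_interior} hold. Suppose that $\pi(\bx_k)>\epsilon$ for $k=0,\ldots,K$, and that $Q$ of the iterations $0,\ldots,K-1$ are inaccurate. Then $K+1\le C(\mathcal B_\epsilon+Q)$.
\end{proposition}
\begin{proof}
Let $a_k=\min\{\alpha_*,\inf\{a>0:\calP(\bx_k,a)\text{ holds}\}\}$. If $a_k<\alpha_*$, then $\calP(\bx_k,a)$ holds for every positive $a\ge a_k$. Put
\[
Z_k=\log\max\{1,\ \gdec a_k/\alpha_k\},
\]
so that $Z_0=0$.

\emph{Step 1: the evolution of $Z_k$.} After an accurate failure, Lemma~\ref{lem_certificate}(a) gives $a_{k+1}=a_k\le\alpha_k$, so $Z_{k+1}=0$. After an inaccurate failure, $Z_{k+1}\le Z_k+\log(1/\gdec)$. After a success, we claim that
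\[
Z_{k+1}\le\max\{0,\ Z_k-\log\rho\}.
\]
If $\alpha_k\ge\alpha_*$, then $\alpha_{k+1}\ge\alpha_*$ and $Z_{k+1}=0$. If $\alpha_k<\alpha_*$, then $\alpha_{k+1}=\rho^2\alpha_k$ by \eqref{eq_astar}, and it suffices to show $a_{k+1}\le\rho\max\{a_k,\alpha_k\}$. This is trivial when $a_k=\alpha_*$, and follows from Lemma~\ref{lem_propagate} otherwise.

Thus $Z_k$ increases only at inaccurate iterations, and $Z_K\le Q\log(1/\gdec)$. A success with $Z_k>0$ either lowers $Z_k$ by at least $\log\rho$ or resets it to zero. The number of such successes is therefore at most $Q\log(1/\gdec)/\log\rho+Q$.

\emph{Step 2: successful iterations.} Split the $N$ successes into three classes. The first contains those with $\alpha_k\ge\gdec\alpha_*$. By \eqref{eq_decrease}, their number is
\[
N_1\le\frac{2\Delta}{\sigma\gdec^2\alpha_*^2}.
\]
The second contains the other successes that are inaccurate or have $Z_k>0$. By Step 1, their number is $N_2\le C'Q$.

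Each of the $N_3$ remaining successes is accurate and satisfies $a_k\le\alpha_k/\gdec<\alpha_*$. Hence $\calP(\bx_k,\alpha_k/\gdec)$ holds. By Lemma~\ref{lem_deep}, a point $\by$ attaining $\pi(\bx_k)$ is deep for $(\bx_k,\alpha_k)$. If the outward direction were accepted, Lemma~\ref{lem_certificate}(b) would give $\pi(\bx_k)\le3\lambda L\alpha_*<\epsilon$, a contradiction. So the accepted direction is inward, and $\phi$ decreases by at least $\theta/4$ by Lemma~\ref{lem_step}(d).

Any other success increases $\phi$ by at most $2\theta$. Since $\|\bx_K-\bx_0\|\le2\alpha_{\max}K$, Lemma~\ref{lem_gamma} gives
\[
\frac\theta4N_3-2\theta(N_1+N_2)\le\phi(\bx_0)-\phi(\bx_K)\le\nu\log\Bigl(1+\frac{2\alpha_{\max}K}r\Bigr).
\]
Consequently,
\begin{equation}\label{eq_N}
N\le9(N_1+N_2)+\frac{4\nu}\theta\log\Bigl(1+\frac{2\alpha_{\max}K}r\Bigr).
\end{equation}

\emph{Step 3: unsuccessful iterations.} By Lemma~\ref{lem_step}(c), $B(\bx_K,r\rho^{-N})\subseteq\Omega$. Lemma~\ref{lem_gamma} then gives $\Gamma_{\bx_K}(\by)\le5\nu\rho^N/r$ for all $\by\in\Omega\cap B(\bx_K,1)$. Since $\pi(\bx_K)>\epsilon$, Lemma~\ref{lem_deep} implies
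\[
a_K\ge\alpha_*\sqrt{r\rho^{-N}}\ge\alpha_*r\ginc^{-N}.
\]
Step 1 gives $\alpha_K\ge\gdec^{1+Q}a_K$, whereas the update rule gives $\alpha_K\le\alpha_0\ginc^N\gdec^{K-N}$. Therefore
\begin{equation}\label{eq_U}
K-N\le1+Q+\frac{\log(\alpha_0/(\alpha_*r))+2N\log\ginc}{\log(1/\gdec)} .
\end{equation}

\emph{Step 4: conclusion.} Combining \eqref{eq_N} and \eqref{eq_U}, and recalling that $\theta$ is of order $1/n$, we obtain
\[
K\le C''(\mathcal B_\epsilon+Q)+R\log(1+2\alpha_{\max}K/r),\qquad R=C''n\nu .
\]
Since $1+2\alpha_{\max}K/r\le(1+4\alpha_{\max}R/r)\max\{1,K/(2R)\}$, the last term is at most $R\log(1+4\alpha_{\max}R/r)+K/2$. Rearranging and using $\mathcal B_\epsilon\ge\log2$ completes the proof.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm_main}
Let Assumptions~\ref{ass_main} and~\ref{ass_interior} hold, and run Algorithm~\ref{alg} with the deterministic rule of Section~\ref{sec_barrier}. Then, for every $\epsilon>0$,
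\[
K_\epsilon\le C\,\mathcal B_\epsilon,
\]
and each iteration uses at most $2n$ evaluations, all at interior points of $\Omega$. In particular, if $\epsilon\le\Lb\min\{1/\nu,\sqrt n\,\alpha_0\}$, then
\begin{equation}\label{eq_final}
K_\epsilon\le C\left[\frac{n(L+\sigma)^2\Delta}{\sigma\epsilon^2}+\log\frac{\sqrt n\,\Lb\alpha_0}\epsilon+n\nu\log\frac{2n\nu(1+\alpha_{\max})}r\right].
\end{equation}
The constant $C$ depends only on $\gdec$ and $\ginc$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem_accurate}, Proposition~\ref{prop_count} applies with $Q=0$ to every $K<K_\epsilon$. The trial points are interior by Lemma~\ref{lem_step}(a). In the stated range of $\epsilon$, we have $\bar\alpha=\epsilon/(\sqrt n\,\Lb)$.
\end{proof}

The first term of \eqref{eq_final} is the unconstrained benchmark of Section~\ref{sec_background}. The feasible set enters only through $\nu$, which can always be taken equal to $n$, and through $\log(1/r)$. Because the dependence on $r$ is logarithmic, a starting point on the boundary can be replaced by a very close interior point. Theorem~\ref{thm_exp} shows that Assumption~\ref{ass_interior} cannot simply be dropped.

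\begin{theorem}\label{thm_random}
Let Assumptions~\ref{ass_main} and~\ref{ass_interior} hold, and suppose that $\sigma\ge L$. There is an integer $p_0$, depending only on $\gdec$ and $\ginc$, such that Algorithm~\ref{alg} with the randomized rule satisfies $\mathbb E[K_\epsilon]\le2C\,\mathcal B_\epsilon$ for every $\epsilon>0$. Each iteration uses at most $2p_0+2$ evaluations. Hence, as $\epsilon\to0$, the expected number of evaluations is $\bigO(n\sigma\Delta\epsilon^{-2})$.
\end{theorem}
\begin{proof}
Choose $p_0$ with $(13/16)^{p_0}\le1/(2C)$, where $C$ is the constant of Proposition~\ref{prop_count}. Fix an integer $\bar K$, let $\tau=\min\{K_\epsilon,\bar K\}$, and let $Q$ be the number of inaccurate iterations $k<\tau$. Proposition~\ref{prop_count} gives $\tau\le C(\mathcal B_\epsilon+Q)$. The event $\{k<\tau\}$ is determined before the directions of iteration $k$ are drawn, so Lemma~\ref{lem_accurate} gives $\mathbb E[Q]\le\mathbb E[\tau]/(2C)$. Thus $\mathbb E[\tau]\le2C\mathcal B_\epsilon$, and we let $\bar K\to\infty$.
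\end{proof}

\section{Conclusion}

With $\bigO(n)$ directions and independent linear constraints, the best possible $\Lambda$ is of order $\kappa\sqrt n$. At a degenerate vertex, oblivious polling can take exponential time. From an interior point, direct search attains the unconstrained orders $n^2\epsilon^{-2}$ (deterministic) and $n\epsilon^{-2}$ (randomized) on every closed convex set with nonempty interior.

Some questions remain. For $\epsilon>\Lb/\nu$, our iteration bound contains the term $n\nu\Lb\Delta/(\sigma\epsilon)$, which then exceeds the unconstrained one, and we do not know whether it is necessary. The randomized rule needs an upper bound on $L$, whereas the deterministic rule does not. Finally, the constants in \eqref{eq_constants} were chosen to simplify the proofs, and we have not tested the new polling sets numerically.

\end{document}
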